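\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=25pt,font=small,labelfont=bf]{caption}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\rz}{\boldsymbol{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\panel}[6]{%
\begin{tikzpicture}[scale=0.92]
\fill[black!12] (-1.4,1) rectangle (3.5,1.6);
\fill[black!12] (-1.4,-1) rectangle (3.5,-1.6);
\draw (-1.4,1)--(3.5,1) (-1.4,-1)--(3.5,-1);
\filldraw[fill=black!12] (0,0) circle (1);
\filldraw[fill=black!12] (#1,#2) circle (#3);
\filldraw[fill=black!12] (#4,#5) circle (#6);
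\draw[blue] (0,-1.6)--(0,1.6) (#1,#2)--(0,0)--(#4,#5);
\draw[blue,very thick] (#4,-1.6)--(#4,#5)--(#1,#2)--(#1,1.6);
\node at (-0.9,-1.3) {\scriptsize $a$};
\node at (-0.9,1.3) {\scriptsize $b$};
\node at (-0.25,0) {\scriptsize $z$};
\node[above right,inner sep=1pt] at (#1,#2) {\scriptsize $c$};
\node[below right,inner sep=1pt] at (#4,#5) {\scriptsize $d$};
\end{tikzpicture}}

\title{Flipping and Flowing Disks in a Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Connelly and Gortler showed that an edge flip in the contact graph of a
triangulated disk packing can be carried out by a continuous motion of the
disks, and they deduced the Koebe--Andreev--Thurston (KAT) circle packing
theorem. We give a short proof of both results. Of the four disks around the
flip, we turn two into parallel half-planes, fix the radius of the third, and
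shrink the fourth. The other radii are then trapped between two scaled copies of
their starting values, and a maximum principle controls the motion. No rigidity
theory or differential equation is needed.
\end{abstract}

\section{Introduction}

By the Koebe--Andreev--Thurston (KAT) theorem, every finite simple planar graph
is the contact graph of a disk packing, and a maximal planar graph determines its
packing up to M\"obius transformations and
reflections~\cite{koebe,andreev,thurston}. Its many proofs use conformal
maps~\cite{koebe}, continuity arguments~\cite{thurston,marden}, convex
functionals~\cite{cdv,bobenko}, Perron's method~\cite{bs90,pbowers}, or repeated
adjustment of radii~\cite{brightwell,felsner,nachmias}.

Connelly and Gortler~\cite{cg} derived KAT from a theorem about motions. Let $P$
be a packing with a maximal planar contact graph, and let $ac$ be an edge that can
be flipped to the other diagonal $bd$ of its quadrilateral. Their \emph{flow
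theorem} says that disks $a$ and $c$ can be moved apart, through packings that
keep every other contact, until disks $b$ and $d$ touch. They prove infinitesimal
rigidity by a Cauchy sign count, bound the radii from below with a tensegrity
lemma, show that the intermediate packings form a manifold, determine its
frontier, and integrate a vector field along it. J.~Bowers~\cite{jbowers}
extended this method to overlapping disks. Packings with quadrilateral gaps have
also been parameterized using quasiconformal deformation
theory~\cite{brooks,heliu}.

Here we prove the flow theorem (Theorem~\ref{thm:flow}) without these tools, and
without assuming KAT. We send the contact point of $a$ and $b$ to infinity, so
that the packing lies in a strip. (See Figure~\ref{fig:flow}.) Let $\rz$ be its
vector of radii. We keep the radius of $d$ and multiply the radius of $c$ by
$s\le1$.
\begin{itemize}
\item The remaining radii are found in the compact box between $s\rz$ and $\rz$.
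\item The width of the strip is the diameter of one of the disks. By a maximum
principle it shrinks, but by a milder factor than $c$ does.
\item Hence $c$ lifts off $a$, while $b$ comes down until it meets $d$.
\end{itemize}
The same maximum principle shows that the path is continuous, that it is unique,
and that the inversive distance along either diagonal parameterizes it. KAT then
follows by a short induction, which does not need the connectivity of the flip
graph.

Several ingredients are borrowed. The flow theorem, and the plan of reaching KAT
by flips, are from~\cite{cg}. Angle sums, their monotonicity and the gluing of
triangles go back to Thurston~\cite{thurston}. For the maximum principle and
Perron's method for radii, see Beardon and Stephenson~\cite{bs90,bs91} and the
book~\cite{stephenson}, where KAT is also proved by induction on the number of
vertices. We use the upper Perron method of P.~Bowers~\cite{pbowers}. His
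hyperbolic proof of KAT in~\cite{survey}, which also completes a glued surface
with half-planes, is the closest to ours in technique. The strip picture is
classical. What we add is the observation that, in this picture, a flip amounts to
changing one radius, with the given packing supplying both Perron barriers. This
also removes the hardest step of the usual angle sum proofs of KAT, in which a
count over subsets of vertices shows that no set of radii collapses. One short
limit argument remains, along a single path (Lemma~\ref{lem:stop}).
Unlike~\cite{cg}, we do consider radii with angle sums other than $2\pi$, inside
the proof of Lemma~\ref{lem:radii}.

\begin{figure}[t]
\centering
\begin{tabular}{ccc}
\panel{2}{0}{1}{1}{-0.75}{0.25} &
\panel{1.4142}{0.5}{0.5}{1.4142}{-0.5}{0.5} &
\panel{1}{0.75}{0.25}{2}{0}{1}\\
$G$ & $G^-$ & $H$
\end{tabular}
\caption{The flow for five disks, rescaled to constant width. The blue lines cut
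the plane into the tiles of $G^-$. The tile of the quadrilateral lies to the right
of the heavy broken line.}
\label{fig:flow}
\end{figure}

\section{Preliminaries}

\begin{definition}
A \defn{disk} is a closed round disk in the Riemann sphere. A \defn{packing} is a
finite indexed family of disks $D_v$, any two of which share at most one point.
Its \defn{contact graph} records the pairs that meet. A packing \defn{supports} a
graph on its index set if every edge of that graph is a contact. It is
\defn{planar} if no disk contains $\infty$. Two packings are \defn{equivalent} if
a composition of M\"obius transformations and reflections takes one to the other,
respecting indices.
\end{definition}

A packing always leaves some point uncovered, so it is equivalent to a planar one.
A \defn{gap} is a component of the uncovered set. A disk fills an angle of at least
$\pi$ at each of its points, so
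\begin{equation}\label{eq:three}
\text{three disks with disjoint interiors have no common point.}
\end{equation}

The \defn{inversive distance} of Euclidean disks with centers $\p,\p'$ and radii
$r,r'$ is $(|\p-\p'|^2-r^2-r'^2)/(2rr')$. It extends to all disks as an invariant
of equivalence. For a half-plane, and a disk of radius $r$ centered at distance
$\delta>0$ from it, the value is $\delta/r$.

We quote only textbook results. For the first see~\cite[Chapter 4]{diestel}, and
for the second see~\cite[Chapter 8]{docarmo}.

\begin{theorem}[Whitney]\label{thm:whitney}
All embeddings of a $3$-connected planar graph in the sphere have the same face
cycles.
\end{theorem}

\begin{theorem}[Killing--Hopf]\label{thm:kh}
A complete, simply connected surface that is locally isometric to the Euclidean
plane is isometric to the Euclidean plane.
\end{theorem}

Recall also that a maximal planar graph on $n\ge4$ vertices is $3$-connected and
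has $3n-6$ edges and $2n-4$ faces, all triangles. The neighbors of a vertex, in
their order around it, form a cycle called its \defn{link}.

\section{Edge Flips}

\begin{definition}
Let $G$ be a maximal planar graph on $n\ge5$ vertices, and let $e^-=ac$ be an edge
with faces $abc$ and $acd$. It is \defn{flippable} if $e^+=bd$ is not an edge of
$G$. In this case we put $G^-:=G-e^-$, and call the maximal planar graph
$H:=G^-+e^+$ the result of the \defn{flip}.
\end{definition}

We keep this notation through Section~\ref{sec:flow}. The faces of $G^-$ are the
quadrilateral $abcd$ and $2n-6$ triangles. Let $abz$ be the triangle on the edge
$ab$. Then $z\ne c$, and $z\neq d$ because $z$ is adjacent to $b$. Let $W$ be the
set of vertices other than $a$ and $b$. It induces a connected graph, since $G$ is
$3$-connected.

\begin{lemma}\label{lem:paths}
Within $W$ there is a path from $z$ to $c$ avoiding $d$, and a path from $z$ to
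$d$ avoiding $c$. Also, $G^-$ is $3$-connected.
\end{lemma}
\begin{proof}
In $G$, the link of $b$ contains $z,a,c$ consecutively and misses $d$. Deleting
$a$ leaves the first path. The link of $a$ contains $z,b,c,d$ consecutively.
Deleting $b$ and $c$ leaves the second.

So $G^-$ has three internally disjoint paths from $a$ to $c$: through $b$, through
$d$, and through $z$ along the first path. Thus removing two vertices never
separates $a$ from $c$ in $G^-$. As it does not disconnect $G$, it does not
disconnect $G^-$.
\end{proof}

\section{Strip Packings}\label{sec:strip}

Let $\Gamma$ be a $3$-connected planar graph with a triangular face $abz$, such as
$G^-$. Take a packing that supports $\Gamma$. Send the contact point of $D_a$ and
$D_b$ to $\infty$, and rotate so that $D_a$ is a lower half-plane and $D_b$ is an
upper half-plane. We set $r_a=r_b=\infty$. Every other $D_v$ is a Euclidean disk,
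with center $\p_v$ and radius $r_v$, in the strip between them. This strip has
width $2r_z$, so $r_v\le r_z$.

Draw each edge $va$ as the ray going down from $\p_v$, each edge $vb$ as the ray
going up from $\p_v$, and each edge between Euclidean disks as the segment joining
their centers. The edge $ab$ is not drawn. Then
\begin{equation}\label{eq:edge}
\text{each point of a drawn edge $uw$ is interior to $D_u$ or $D_w$, or is their
contact point.}
\end{equation}
In particular, edges do not cross. Compactify the plane by its circle of
directions, put $a$ and $b$ at the bottom and top of this circle, and join them by
an arc outside it. This embeds $\Gamma$ in a sphere. So by
Theorem~\ref{thm:whitney}, the drawing cuts the plane into one closed region for
each face of $\Gamma$.

\begin{definition}
These regions are the \defn{tiles}. After a translation, and perhaps a reflection
in a vertical line, $\p_z$ is the origin and the tile of $abz$ is the left
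half-plane. We call the result a \defn{strip packing} of $\Gamma$.
\end{definition}

\begin{lemma}\label{lem:angle}
The tile of a triangular face $vuw$ is determined up to congruence by its three
radii, and its angles sum to $\pi$. For $v\ne a,b$, its angle $\alpha\in(0,\pi]$ at
$\p_v$ satisfies
\begin{equation}\label{eq:angle}
\sin^2\frac{\alpha}{2}=\frac{1}{(1+r_v/r_u)(1+r_v/r_w)} .
\end{equation}
So $\alpha$ is a strictly decreasing function of each of the ratios $r_v/r_u$ and
$r_v/r_w$.
\end{lemma}
\begin{proof}
If all three radii are finite, the tile is a triangle with sides $r_v+r_u$,
$r_v+r_w$ and $r_u+r_w$, and \eqref{eq:angle} is the half-angle formula. If only
$r_u$ is infinite, the tile is a half-strip bounded by two parallel rays and a
segment of length $r_v+r_w$, and $\cos\alpha=(r_v-r_w)/(r_v+r_w)$. If two radii
are infinite, the tile is a half-plane and $\alpha=\pi$.
\end{proof}

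\section{Finding Radii}

\begin{definition}
Let $\rr\in(0,\infty)^W$, with $r_a=r_b=\infty$. For $v\in W$, the \defn{angle sum}
$\theta_v(\rr)$ is the sum of the angles \eqref{eq:angle} over the triangular faces
of $G^-$ at $v$. We call $\rr$ \defn{flat} if $\theta_v(\rr)=2\pi$ for every
$v\in W\setminus\{c,d\}$.
\end{definition}

The radii of any strip packing of $G^-$ are flat. Our maximum principle is the
following.

\begin{lemma}\label{lem:max}
Let $\rr$ and $\rr'$ be flat, and put $\lambda_v:=r'_v/r_v$ for $v\in W$. Then
every $\lambda_v$ lies in the closed interval with ends $\lambda_c$ and
$\lambda_d$. If $\lambda_c\neq\lambda_d$, then $\lambda_z$ lies strictly between
them.
\end{lemma}
\begin{proof}
Suppose that $\lambda$ attains its maximum at some $v\ne c,d$. Then
$r'_v/r'_u\ge r_v/r_u$ for every neighbor $u$, so no angle at $v$ is larger for
$\rr'$ than for $\rr$. Both angle sums are $2\pi$, so no angle changes. Hence
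$\lambda_u=\lambda_v$ for every neighbor $u\in W$.

Since $W$ is connected, the maximum spreads in this way until it reaches $c$ or
$d$. If it is attained at $z$, then it spreads along the two paths of
Lemma~\ref{lem:paths} to both, and $\lambda_c=\lambda_d$. Exchanging $\rr$ and
$\rr'$ gives the same statements for the minimum.
\end{proof}

\begin{lemma}\label{lem:radii}
Let $\rz$ be flat. For each $s\in(0,1]$ there is a unique flat $\rr(s)$ with
$r_c=s\rho_c$ and $r_d=\rho_d$. It is continuous in $s$ and satisfies
$s\rz\le\rr(s)\le\rz$. As $s$ decreases, $r_z/r_c$ strictly increases and
$r_z/r_d$ strictly decreases.
\end{lemma}
\begin{proof}
Let $K$ be the compact set of all $\rr$ with
\[
s\rz\le\rr\le\rz,\qquad r_c=s\rho_c,\qquad r_d=\rho_d,\qquad
\theta_v(\rr)\le2\pi\ \text{ for } v\in W\setminus\{c,d\}.
\]
By Lemma~\ref{lem:angle}, shrinking one radius does not increase the angle sum at
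any other vertex. So $K$ contains the vector obtained from $\rz$ by changing
$\rho_c$ to $s\rho_c$. Choose $\rr\in K$ minimizing $\sum_{v\in W}r_v$.

Suppose that $\theta_v(\rr)<2\pi$ for some $v\ne c,d$. If $r_v=s\rho_v$, then
$r_v/r_u\le\rho_v/\rho_u$ for all $u$, which gives
$\theta_v(\rr)\ge\theta_v(\rz)=2\pi$. So $r_v>s\rho_v$, and we can shrink $r_v$
slightly without leaving $K$. This contradicts minimality. Hence $\rr$ is flat.

Uniqueness is the case $\lambda_c=\lambda_d=1$ of Lemma~\ref{lem:max}. For $s'<s$,
that lemma gives
\[
s'/s\ \le\ r_v(s')/r_v(s)\ \le\ 1,
\]
with both inequalities strict for $v=z$. The remaining claims follow.
\end{proof}

\section{Gluing Tiles}

Next we pass from radii back to disks. The only condition needed is that $c$ and
$d$ fit in the strip.

\begin{proposition}\label{prop:glue}
Let $\rr$ be flat, with $r_c\le r_z$ and $r_d\le r_z$. Then there is a unique strip
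packing of $G^-$ with radii $\rr$, and it depends continuously on $\rr$. Each tile
meets only the disks of its own face. The contacts are the edges of $G^-$,
together with $ac$ if $r_c=r_z$, and $bd$ if $r_d=r_z$.
\end{proposition}
\begin{proof}
\emph{The tiles.} For each triangular face, take the tile of
Lemma~\ref{lem:angle}. Adding up all of their angles gives
\[
\theta_c+\theta_d=(2n-6)\pi-(n-4)2\pi=2\pi .
\]
Both terms are positive, so $\theta_d=\pi+\varphi$ and $\theta_c=\pi-\varphi$ with
$|\varphi|<\pi$. Draw a segment of length $r_c+r_d$ from a point $d$ to a point
$c$, turned clockwise by $\varphi$ from the upward direction. Add a downward ray at
$d$ and an upward ray at $c$. This broken line is simple, and we take the region to
its right as the tile of $abcd$. Its angles are $2\pi-\theta_d$ and
$2\pi-\theta_c$.

Glue the tiles isometrically along corresponding sides. Topologically, the result
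is the sphere with the closed edge $ab$ removed, so it is simply connected. It is
locally Euclidean, since the angles at each vertex total $2\pi$. There are finitely
many tiles, and disjoint sides of a tile are a positive distance apart. So for some
$\epsilon>0$ every point is the center of a Euclidean disk of radius $\epsilon$,
and the surface is complete. By Theorem~\ref{thm:kh}, it is the plane.

\emph{The disks.} For $v\in W$, let $D_v$ be the disk of radius $r_v$ about the
vertex $v$. Consecutive rays to $a$ bound a half-strip, so all of these rays point
the same way, say down. The two disks at the corners of such a half-strip have
their lowest points at the same height. So the disks of all neighbors of $a$ in $W$
rest on one lower half-plane, which we take as $D_a$. The two rays at $z$ are
opposite, so in the same way we get an upper half-plane $D_b$, at distance $2r_z$
from $D_a$.

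Every edge of $G^-$ is now a tangency, and \eqref{eq:edge} holds. The distance from
$D_c$ to $D_a$ is $2r_z-2r_c\ge0$, and that from $D_d$ to $D_b$ is $2r_z-2r_d\ge0$.
So the disks of any one face form a packing, with the stated contacts.

\emph{No other disks meet.} For any vertex $v$, let $U_v$ be the plane minus all
tiles whose faces do not contain $v$. A boundary point of $U_v$ lies on an edge
$uw$ of a face containing $v$, with $u,w\ne v$. The disks of this face form a
packing, so $D_v$ misses that edge by \eqref{eq:three} and \eqref{eq:edge}. The
connected set $D_v\setminus\{\infty\}$ thus meets $U_v$ but not its boundary, and
so lies in $U_v$. In other words, each tile meets only the disks of its own face.
Therefore two disks can meet only if they belong to a common face.

\emph{Uniqueness and continuity.} In any strip packing of $G^-$, the radii
determine the triangular tiles, and hence the angles and the shape of the remaining
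tile. Starting from the normalized tile of $abz$, lay the tiles down one at a time
across shared sides. Each position is forced, and is continuous in $\rr$.
\end{proof}

\section{Flow}\label{sec:flow}

Let $P$ be a planar packing with contact graph $G$. Exchanging the names $b$ and
$d$ if necessary, we assume that its unbounded gap is not the one bounded by $D_a$,
$D_c$ and $D_d$. Let $\psi$ be an equivalence taking $P$ to a strip packing, with
radii $\rz$ scaled so that $\rho_z=1$. Since $D_c$ touches both half-planes and
$D_d$ does not,
\[
\rho_d<\rho_c=\rho_z .
\]
Take $\rr(s)$ from Lemma~\ref{lem:radii}. Then $r_c(s)<r_z(s)$ for all $s<1$. So
whenever $r_d(s)\le r_z(s)$, Proposition~\ref{prop:glue} gives a strip packing
$Q(s)$, and $Q(1)=\psi(P)$.

\begin{lemma}\label{lem:stop}
There is an $s^*\in(0,1)$ with $r_z(s^*)=r_d(s^*)$.
\end{lemma}
\begin{proof}
Otherwise $r_z(s)>r_d(s)=\rho_d$ for all $s\in(0,1]$, and $Q(s)$ always exists. Its
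finite radii are bounded by $\rz$. Its centers are bounded too, since $\p_z=0$ and
$W$ is connected. So along some sequence $s\to0$, each disk converges to a disk or
collapses to a point. The limiting disks have disjoint interiors.

Now $D_c$ collapses to a point, while $D_b$, $D_d$ and $D_z$ do not collapse. Walk
from $c$ to $z$ on the path in $W$ that avoids $d$, and let $x$ be the first vertex
whose disk does not collapse. The disks before it all collapse to the same point as
$D_c$. This point lies on the limits of $D_b$, $D_d$ and $D_x$, contrary to
\eqref{eq:three}.
\end{proof}

We can now prove the flow theorem of~\cite{cg}, including the uniqueness and the
parameterization of the path.

\begin{theorem}\label{thm:flow}
Suppose that a planar packing $P$ has maximal planar contact graph $G$, and that a
flip replaces $e^-$ by $e^+$ to give $H$. Then $P$ is the starting point $P(0)$ of
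a continuous family of planar packings $P(t)$, $0\le t\le1$, with these properties.
\begin{itemize}
\item The contact graph is $G^-$ for $0<t<1$, and is $H$ for $t=1$.
\item The inversive distance strictly increases along $e^-$ and strictly decreases
along $e^+$.
\item Every packing with contact graph $G$, $G^-$ or $H$ is equivalent to $P(t)$ for
exactly one $t$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $s=1-t(1-s^*)$. We first check the three properties for $Q(s)$. The inversive
distances along $ac$ and $bd$ are
\begin{equation}\label{eq:inv}
2r_z/r_c-1\qquad\text{and}\qquad 2r_z/r_d-1 .
\end{equation}
By Lemma~\ref{lem:radii}, the first strictly increases from the value $1$ at $t=0$,
and the second strictly decreases to the value $1$ at $t=1$.
Proposition~\ref{prop:glue} then gives the contact graphs.

Any packing that supports $G^-$ is equivalent to a strip packing of $G^-$, which we
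scale so that $r_d=\rho_d$. Put $s:=r_c/\rho_c$. If $s>1$, then Lemma~\ref{lem:max}
gives $r_z<s\rho_z=r_c$, and $D_c$ does not fit in the strip. So $s\le1$ and
$\rr=\rr(s)$. Since $D_d$ fits in the strip, $s\ge s^*$. By
Proposition~\ref{prop:glue} the packing is $Q(s)$. Different values of $s$ give
inequivalent packings, as their inversive distances differ.

It remains to return to the plane of $P$. Rescale each $Q(s)$ so that $r_z=1$. It
is enough to find a point $\q(s)$, uncovered by $Q(s)$ and continuous in $s$, with
$\q(1)=\psi(\infty)$. For then
\[
P(t):=\psi^{-1}\bigl(Q(s)+\q(1)-\q(s)\bigr)
\]
is planar, and $P(0)=P$. If $\q(1)$ lies in the gap of a triangular face of $G^-$,
we carry it along with that gap, by the M\"obius transformation matching the three
corners. Otherwise, by our naming of $b$ and $d$, it lies in the gap of the face
$abc$ of $G$. This is the part of the strip to the right of the unit disk $D_c$,
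whose center is rightmost in $Q(1)$. Let $m(s)$ be the largest abscissa of a center
in $Q(s)$. Each disk in the strip lies inside the inscribed unit disk with the same
abscissa. So $\q(s):=\q(1)+(m(s)-m(1),0)$ is uncovered.
\end{proof}

\section{Proving KAT}

We need one fact about flips, of the kind used by Wagner~\cite{wagner}.

\begin{lemma}\label{lem:degree}
In a maximal planar graph, every vertex $v$ of degree at least $4$ lies on a
flippable edge.
\end{lemma}
\begin{proof}
Let $x_1,x_2,x_3,x_4$ be consecutive neighbors of $v$. If $vx_2$ is not flippable,
then $x_1x_3$ is an edge. The cycle $vx_1x_3$ then separates $x_2$ from $x_4$, so
$vx_3$ is flippable.
\end{proof}

\begin{theorem}\label{thm:kat}
Every maximal planar graph $M$ is the contact graph of a planar packing, and any
two such packings are equivalent.
\end{theorem}
\begin{proof}
Let $M$ have $n$ vertices. The cases $n\le2$ are trivial. For $n=3,4$ the graph is
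complete. With one contact at $\infty$, a packing is then a strip with one inscribed
disk, or with two that touch, and both claims are clear. So let $n\ge5$.

For existence we use induction on $n$. By Lemma~\ref{lem:degree}, flips can lower
the degree of a chosen vertex $v$ to $3$. Flips are reversible, so by
Theorem~\ref{thm:flow} we may assume that $v$ has just three neighbors $a,b,z$.
Then $M-v$ is maximal planar with face $abz$, so it is the contact graph of a strip
packing. Let $D_v$ be the translate of $D_z$ by $2r_z$ to the left. It touches
$D_a$, $D_b$ and $D_z$. It misses the other disks, since they have radii at most
$r_z$ and centers in the open right half-plane. Sending an uncovered point to
$\infty$ makes the packing planar.

For uniqueness, the degrees sum to $6n-12>3n$, so $M$ has a flippable edge. By
Theorem~\ref{thm:flow}, any packing with contact graph $M$ is equivalent to some
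$P(t)$, and its contact graph forces $t=0$.
\end{proof}

\begin{theorem}
Every finite simple planar graph is the contact graph of a planar packing.
\end{theorem}
\begin{proof}
This reduction is standard. Add isolated vertices until there are at least four
vertices, and add edges until the graph is maximal planar. Subdivide each added
edge. Then put a new vertex in every face, joined to all vertices of that face. The
result is a maximal planar graph with the original one as an induced subgraph. Pack
it by Theorem~\ref{thm:kat} and discard the extra disks.
\end{proof}

\section{Smoothness}

Connelly and Gortler's construction also shows that the flow is smooth, and that
the two inversive distances have nonzero derivatives. We did not need this, but it
follows by linearizing Lemma~\ref{lem:max}.

\begin{proposition}
The family $Q(s)$ is real analytic, and the inversive distances \eqref{eq:inv} have
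nonzero derivatives on $[s^*,1]$.
\end{proposition}
\begin{proof}
Let $\mu_v$ be a first order change in $\log r_v$. By \eqref{eq:angle}, the
linearized flatness equation at $v\in W\setminus\{c,d\}$ is
$\sum_u w_{vu}(\mu_u-\mu_v)=0$, where $u$ runs over the neighbors of $v$ in $W$ and
all $w_{vu}>0$. So an extreme value of $\mu$ at $v$ spreads to these neighbors, and
the conclusions of Lemma~\ref{lem:max} hold for $\mu$. In particular
$\mu_c=\mu_d=0$ forces $\mu=0$. By the implicit function theorem $\rr(s)$ is
analytic, and hence so are the tiles and the centers. Differentiating $\log\rr(s)$
gives a solution with $\mu_c=1/s$ and $\mu_d=0$. Thus $\mu_d<\mu_z<\mu_c$, which is
the claim about \eqref{eq:inv}.
\end{proof}

\end{document}
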